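\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\GGC}{\operatorname{GGC}}
\newcommand{\Gam}{\operatorname{Gamma}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\St}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\ei}{\mathbf e_i}
\newcommand{\dd}{\mathop{}\!\mathrm d}

\title{Powers of generalized gamma convolutions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bondesson conjectured that $X^q$ is a generalized gamma convolution whenever $X$ is one and $q\ge1$.
Wang and Yin recently obtained this result by constructing a nonlinear evolution of the Thorin measure.
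We give a short proof in which the exponent stays fixed.
When $X$ is a finite sum of gamma variables, the logarithmic derivative of the Laplace transform of $X^q$ satisfies an exact recursion in the shape parameters.
The recursion preserves Stieltjes functions, and its iterates converge geometrically.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

This paper gives an elementary proof that Thorin's class of generalized gamma convolutions is stable under powers.
The class is defined as follows; the standard reference is \cite{Bondesson1992}.

\begin{definition}[Generalized gamma convolutions]
\label{def:ggc}
A \emph{finite gamma convolution} is the law of a sum of finitely many independent gamma variables.
The class $\GGC$ is the closure of the set of these laws, under weak convergence, among the probability measures on $[0,\infty)$.
\end{definition}

Bondesson showed that powers $q\ge1$ of sums of independent exponential variables have laws in $\GGC$ \cite[Theorem~6.2.7]{Bondesson1992}.
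He later proved that the class is stable under independent products, and conjectured the statement below \cite[Theorem~1 and Conjecture~1]{Bondesson2015}.
It is the main theorem of Wang and Yin \cite{WangYin}.\footnote{The statement also appears in an earlier preprint of Sj\"odin \cite{Sjodin}.
In the version we consulted, the complete monotonicity claimed for the integral $I_2$ amounts to saying that a sum of two independent gamma variables of equal shape has a hyperbolically completely monotone density.
This fails for the density $2(e^{-x}-e^{-2x})$: it vanishes at $2\pi i$, whereas such densities extend to $\mathbb C\setminus(-\infty,0]$ without zeros \cite[Chapter~5]{Bondesson1992}.}

\begin{theorem}[Power closure]
\label{thm:main}
If the law of a random variable $X\ge0$ belongs to $\GGC$, then so does the law of $X^q$, for each real $q\ge1$.
\end{theorem}

By weak approximation, it is enough to take $q>1$ and
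\begin{equation}
 X_\beta=\sum_{i=1}^n\frac{G_i}{b_i},\qquad
 G_i\sim\Gam(\beta_i,1)\ \text{independent},\qquad b_i>0.
 \label{eq:input}
\end{equation}
We fix $q$ and the rates $b_i$, and let the shape vector $\beta$ range over $(0,\infty)^n$.
For $s>0$ put
\begin{equation}
 L_\beta(s)=\E e^{-sX_\beta^q},\qquad g_\beta(s)=-\frac{L_\beta'(s)}{L_\beta(s)}.
 \label{eq:Lg}
\end{equation}
The aim is to show that $g_\beta$ is a Stieltjes function.

The first step is the identity
\begin{equation}
 g_\beta(s)=\sum_{i=1}^n\frac{\beta_i}{qs+b_i/\M g_{\beta+\ei}(s)},
 \label{eq:recursion}
\end{equation}
in which $\ei$ is the $i$th unit vector and $\M$ is an explicit operator that preserves Stieltjes functions.
It shows that the power of $X_\beta$ is in $\GGC$ as soon as the powers of all the $X_{\beta+\ei}$ are.

This induction runs downward and has no initial case, so a second step is needed.
We treat \eqref{eq:recursion} as a branched continued fraction and cut it off at depth $k$.
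The result is a Stieltjes function.
The inequality $(x+y)^q\ge x^q+y^q$ shows that its relative error is at most $\kappa(s)^k$, where $\kappa(s)<1$.

The closest earlier work is \cite{WangYin}.
There the exponent is differentiated, the derivative is written as a jump generator through Dirichlet processes and the boundary phase of a Stieltjes function, a solution of the resulting nonlinear equation is built by Euler approximation, and that solution is identified by a transport equation.
None of these steps or their conclusions is needed here.
We do share two classical devices with that paper, both in finite-dimensional form.
One represents an exponentially tilted gamma convolution as $\sum_jG_j/(s+t_j)$.
The other is that weighting by a gamma variable raises its shape by one, which underlies the posterior formula for Dirichlet processes \cite{James2005}.
Proving infinite divisibility by showing that a ratio of contiguous special functions is Stieltjes goes back to Grosswald \cite{Grosswald} and Ismail and Kelker \cite{IsmailKelker}, and our error estimate is of the type familiar for monotone concave operators \cite{Krasnoselskii}.
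We have not seen \eqref{eq:recursion} or its iteration elsewhere.

Section~\ref{sec:preliminaries} states the two textbook facts about Stieltjes functions on which the proof rests.
We establish \eqref{eq:recursion} in Section~\ref{sec:recursion} and iterate it in Section~\ref{sec:iteration}.
Section~\ref{sec:completion} deduces Theorem~\ref{thm:main}.

\paragraph{Notation.}
The law $\Gam(a,1)$ has density $x^{a-1}e^{-x}/\Gamma(a)$ on $(0,\infty)$ and Laplace transform $(1+s)^{-a}$.
We put $|\beta|=\beta_1+\dots+\beta_n$ and $D=\mathbb C\setminus(-\infty,0]$.
Complex powers are principal powers.

\paragraph{Disclosure of AI assistance.}
The argument and the text were produced by an AI system, Claude.
They have not been refereed or formally verified.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Stieltjes functions}

\begin{definition}[Stieltjes functions]
\label{def:stieltjes}
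We write $\St$ for the set of functions $f:(0,\infty)\to(0,\infty)$ of the form
\begin{equation}
 f(s)=a+\int_{[0,\infty)}\frac{\sigma(\dd t)}{s+t},
 \label{eq:stieltjes}
\end{equation}
where $a\ge0$ and $\sigma$ is a positive measure with $\int(1+t)^{-1}\sigma(\dd t)<\infty$.
We call $f$ \emph{elementary} if it is a finite sum $\sum_ja_j/(s+t_j)$ with all $a_j,t_j>0$.
\end{definition}

The set $\St$ is stable under sums and positive multiples.
The following two facts are \cite[Theorem~2.2 and Corollary~7.4]{SSV}.
\begin{itemize}
\item[(S1)] If $f_k\in\St$ and $f_k(s)\to f(s)\in(0,\infty)$ for every $s>0$, then $f\in\St$.
\item[(S2)] A nonincreasing function $f:(0,\infty)\to(0,\infty)$ belongs to $\St$ if and only if it has a holomorphic extension to $D$ with $\im z\cdot\im f(z)\le0$.
\end{itemize}

\begin{lemma}[Two consequences]
\label{lem:stieltjes}
Let $f\in\St$.
\begin{itemize}
\item[\textup{(i)}] For $b,q>0$, the function $s\mapsto1/(qs+b/f(s))$ belongs to $\St$.
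\item[\textup{(ii)}] The function $f$ is the pointwise limit of a nondecreasing sequence of elementary functions.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:stieltjes}, either $f$ is a positive constant or $\im z\cdot\im f(z)<0$ for all nonreal $z$.
In both cases $f$ has no zero in $D$.
Hence $qz+b/f(z)$ is holomorphic on $D$, is positive and increasing on $(0,\infty)$, and at nonreal $z$ has a nonzero imaginary part with the sign of $\im z$.
Now apply (S2) to its reciprocal.

(ii) Let $\tau_k(t)$ be the least multiple of $2^{-k}$ strictly greater than $t$, and set
\[
 f_k(s)=\frac{ak}{s+k}+\int_{[0,k)}\frac{\sigma(\dd t)}{s+\tau_k(t)}.
\]
For large $k$ this function is nonzero, and hence elementary.
Since $\tau_k(t)\downarrow t$, monotone convergence gives $f_k\uparrow f$.
\end{proof}

\subsection{Thorin's criterion}

We need one direction of the classical description of $\GGC$ in \cite[Section~3.1]{Bondesson1992}, and include its proof.

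\begin{lemma}[A sufficient condition]
\label{lem:thorin}
Let $L$ be the Laplace transform of a probability measure on $[0,\infty)$.
If $-L'/L\in\St$, then this measure belongs to $\GGC$.
\end{lemma}

\begin{proof}
Take elementary functions $f_k\uparrow-L'/L$.
If $f_k(s)=\sum_ja_j/(s+t_j)$, then
\[
 \exp\Bigl\{-\int_0^sf_k(r)\dd r\Bigr\}=\prod_j(1+s/t_j)^{-a_j}
\]
is the Laplace transform of a finite gamma convolution.
By monotone convergence and $L(0+)=1$, these transforms tend to $L(s)$ for every $s>0$.
Pointwise convergence of Laplace transforms to the transform of a probability measure implies weak convergence \cite[Section~XIII.1]{Feller}.
\end{proof}

\section{A positive operator and a recursion in the shapes}
\label{sec:recursion}

In this section and the next, $q>1$ and $b_1,\dots,b_n>0$ are fixed, and $\gamma=1-1/q\in(0,1)$.

\subsection{The operator of tilted fractional moments}

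With $c=\gamma/\Gamma(1-\gamma)$, we have the standard formula
\begin{equation}
 y^\gamma=c\int_0^\infty(1-e^{-uy})\frac{\dd u}{u^{1+\gamma}},\qquad y\ge0.
 \label{eq:power}
\end{equation}
For a continuous function $g:(0,\infty)\to(0,\infty)$, define
\begin{equation}
 \M g(s)=c\int_0^\infty\Bigl(1-\exp\Bigl\{-\int_s^{s+u}g(r)\dd r\Bigr\}\Bigr)\frac{\dd u}{u^{1+\gamma}},
 \qquad s>0.
 \label{eq:M}
\end{equation}
The factor in parentheses lies in $(0,1)$ and is $O(u)$ as $u\downarrow0$, so $0<\M g(s)<\infty$.

\begin{lemma}[Properties of the operator]
\label{lem:M}
Let $g,h:(0,\infty)\to(0,\infty)$ be continuous, and let $s>0$.
\begin{itemize}
\item[\textup{(i)}] If $g=-L'/L$, where $L$ is the Laplace transform of a random variable $Y>0$, then
\[
 \M g(s)=\frac{\E[Y^\gamma e^{-sY}]}{L(s)}.
\]
\item[\textup{(ii)}] If $0\le\lambda\le1$ and $\lambda h\le g\le h$ on $[s,\infty)$, then $\lambda\M h(s)\le\M g(s)\le\M h(s)$.
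\item[\textup{(iii)}] If $g\in\St$, then $\M g\in\St$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The factor in parentheses in \eqref{eq:M} equals
\[
 1-\frac{L(s+u)}{L(s)}=\frac{\E[(1-e^{-uY})e^{-sY}]}{L(s)}.
\]
Apply Tonelli's theorem and \eqref{eq:power}.

(ii) The function $1-e^{-x}$ is increasing, and concavity gives $1-e^{-\lambda x}\ge\lambda(1-e^{-x})$ for $x\ge0$.
Use these two facts in \eqref{eq:M}, which involves $g$ only on $[s,\infty)$.

(iii) Suppose first that $g(s)=\sum_ja_j/(s+t_j)$ is elementary.
Take independent variables $H_j\sim\Gam(a_j,1)$, and put $Z(z)=\sum_jH_j/(z+t_j)$ for $z\in D$.
Then
\[
 \exp\Bigl\{-\int_s^{s+u}g(r)\dd r\Bigr\}
 =\prod_j\Bigl(1+\frac{u}{s+t_j}\Bigr)^{-a_j}=\E e^{-uZ(s)}.
\]
Tonelli's theorem and \eqref{eq:power} give
\[
 \M g(s)=\E[Z(s)^\gamma].
\]
Almost surely, $Z$ is positive and decreasing on $(0,\infty)$, and $\im z\cdot\im Z(z)<0$ for nonreal $z$.
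Because $0<\gamma<1$, the power $Z^\gamma$ is holomorphic on $D$ and has the same properties.
The bound $|Z(z)^\gamma|\le1+\sum_jH_j/|z+t_j|$ is integrable, locally uniformly in $z$, so $\E[Z(z)^\gamma]$ is holomorphic on $D$.
Thus $\M g\in\St$ by (S2).

For general $g\in\St$, take elementary functions $f_k\uparrow g$.
Monotone convergence in \eqref{eq:M} gives $\M f_k\uparrow\M g$, and (S1) applies.
\end{proof}

\subsection{Raising one shape parameter}

Recall $X_\beta$, $L_\beta$ and $g_\beta$ from \eqref{eq:input} and \eqref{eq:Lg}.
Let $T$ be a standard exponential variable, and set
\[
 \kappa(s)=\E\exp\{-s(T/b_*)^q\},\qquad b_*=\max_ib_i.
\]
The function $\kappa$ is decreasing, satisfies $0<\kappa(s)<1$ for $s>0$, and does not depend on $\beta$.

\begin{lemma}[The recursion]
\label{lem:recursion}
Let $\beta\in(0,\infty)^n$ and $s>0$, and put $w_i=b_i/\M g_{\beta+\ei}(s)$.
Then
\begin{equation}
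 g_\beta(s)=\sum_{i=1}^n\frac{\beta_i}{qs+w_i},
 \qquad\text{and}\qquad
 \frac{w_i}{qs+w_i}\le\kappa(s)\quad(1\le i\le n).
 \label{eq:two-facts}
\end{equation}
\end{lemma}

\begin{proof}
Write $\varphi(x)=e^{-sx^q}$ and $\psi(x)=x^{q-1}e^{-sx^q}$.
Both functions are bounded on $[0,\infty)$, and $\varphi'=-qs\psi$.
Since $q\gamma=q-1$, Lemma~\ref{lem:M}(i) with $Y=X_{\beta+\ei}^q$ gives
\begin{equation}
 \frac{\E\psi(X_{\beta+\ei})}{b_i}=\frac{L_{\beta+\ei}(s)}{w_i}.
 \label{eq:psi}
\end{equation}

We first compute $L_\beta'$.
Multiplying the $\Gam(\beta_i,1)$ density by $x$ gives $\beta_i$ times the $\Gam(\beta_i+1,1)$ density.
Hence $\E[G_i\psi(X_\beta)]=\beta_i\E\psi(X_{\beta+\ei})$, and by \eqref{eq:psi},
\begin{equation}
 -L_\beta'(s)=\E[X_\beta\psi(X_\beta)]
 =\sum_i\frac{\beta_i}{b_i}\E\psi(X_{\beta+\ei})
 =\sum_i\frac{\beta_i}{w_i}L_{\beta+\ei}(s).
 \label{eq:size-bias}
\end{equation}

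Next we compare $L_\beta$ with $L_{\beta+\ei}$.
Take $T$ independent of $X_\beta$, so that $X_\beta+T/b_i$ has the law of $X_{\beta+\ei}$.
For $x\ge0$,
\[
 \varphi(x)=-\int_0^\infty\frac{\dd}{\dd t}\bigl\{e^{-t}\varphi(x+t/b_i)\bigr\}\dd t
 =\E\varphi(x+T/b_i)+\frac{qs}{b_i}\E\psi(x+T/b_i).
\]
Integrating against the law of $X_\beta$ and using \eqref{eq:psi}, we find $L_\beta(s)=L_{\beta+\ei}(s)(1+qs/w_i)$, that is,
\begin{equation}
 \frac{L_{\beta+\ei}(s)}{L_\beta(s)}=\frac{w_i}{qs+w_i}.
 \label{eq:ratio}
\end{equation}
Dividing \eqref{eq:size-bias} by $L_\beta(s)$ now gives the identity in \eqref{eq:two-facts}.

Finally, $(X_\beta+T/b_i)^q\ge X_\beta^q+(T/b_*)^q$ because $q\ge1$.
By independence, $L_{\beta+\ei}(s)\le\kappa(s)L_\beta(s)$.
In view of \eqref{eq:ratio}, this is the inequality in \eqref{eq:two-facts}.
\end{proof}

\section{Identification by iteration}
\label{sec:iteration}

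Define functions $h_{k,\beta}$ on $(0,\infty)$, for all $\beta\in(0,\infty)^n$ at once, by
\begin{equation}
 h_{1,\beta}(s)=\frac{|\beta|}{qs},\qquad
 h_{k+1,\beta}(s)=\sum_{i=1}^n\frac{\beta_i}{qs+b_i/\M h_{k,\beta+\ei}(s)}.
 \label{eq:iteration}
\end{equation}

\begin{theorem}[Stieltjes approximation]
\label{thm:iteration}
For every $k\ge1$ and $\beta\in(0,\infty)^n$, the function $h_{k,\beta}$ belongs to $\St$, and
\begin{equation}
 \bigl(1-\kappa(s)^k\bigr)h_{k,\beta}(s)\le g_\beta(s)\le h_{k,\beta}(s),\qquad s>0.
 \label{eq:sandwich}
\end{equation}
\end{theorem}

\begin{proof}
Clearly $h_{1,\beta}\in\St$.
Lemmas~\ref{lem:M}(iii) and~\ref{lem:stieltjes}(i) then give $h_{k,\beta}\in\St$ for every $k$.

We prove \eqref{eq:sandwich} by induction on $k$, simultaneously for all $\beta$ and $s$.
Fix $\beta$ and $s$, abbreviate $\kappa=\kappa(s)$, and let $w_i$ be as in Lemma~\ref{lem:recursion}.
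By \eqref{eq:iteration},
\[
 h_{k,\beta}(s)=\sum_i\frac{\beta_i}{qs+v_i},\qquad
 v_i=\begin{cases}0,&k=1,\\ b_i/\M h_{k-1,\beta+\ei}(s),&k\ge2.\end{cases}
\]
We claim that
\begin{equation}
 (1-\kappa^{k-1})w_i\le v_i\le w_i.
 \label{eq:vw}
\end{equation}
This is trivial for $k=1$.
For $k\ge2$, the induction hypothesis and the inequality $\kappa(r)\le\kappa(s)$ for $r\ge s$ give
\[
 (1-\kappa^{k-1})h_{k-1,\beta+\ei}\le g_{\beta+\ei}\le h_{k-1,\beta+\ei}
 \qquad\text{on }[s,\infty),
\]
and \eqref{eq:vw} follows from Lemma~\ref{lem:M}(ii).

By \eqref{eq:two-facts} we have $w_i\le\kappa(qs+w_i)$.
Together with \eqref{eq:vw}, this yields
\[
 qs+w_i\ \ge\ qs+v_i\ \ge\ qs+w_i-\kappa^{k-1}w_i\ \ge\ (1-\kappa^k)(qs+w_i).
\]
Therefore
\[
 \frac{1-\kappa^k}{qs+v_i}\le\frac1{qs+w_i}\le\frac1{qs+v_i}.
\]
Multiply by $\beta_i$ and sum over $i$.
By \eqref{eq:two-facts}, the result is \eqref{eq:sandwich}.
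\end{proof}

\section{Proof of the main theorem}
\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is nothing to prove for $q=1$, so let $q>1$.
Every finite gamma convolution is the law of some $X_\beta$ as in \eqref{eq:input}.
Since $\kappa(s)<1$, Theorem~\ref{thm:iteration} shows that $h_{k,\beta}(s)\to g_\beta(s)$ for each $s>0$.
Thus $g_\beta\in\St$ by (S1), and the law of $X_\beta^q$ belongs to $\GGC$ by Lemma~\ref{lem:thorin}.

Now let $X$ have any law in $\GGC$.
By Definition~\ref{def:ggc}, $X$ is the limit in distribution of variables $X^{(m)}$ whose laws are finite gamma convolutions.
The continuous mapping theorem shows that $(X^{(m)})^q$ tends to $X^q$ in distribution.
Each $(X^{(m)})^q$ has a law in $\GGC$, and $\GGC$ is weakly closed by definition.
Hence the law of $X^q$ belongs to $\GGC$.
\end{proof}

\begin{remark}
The function $\kappa$ depends on the rates, but no uniformity in them is needed, because the limit in $k$ is taken before the limit in $m$.
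The theorem therefore holds with no condition on the drift, the Thorin measure or the moments of $X$.
\end{remark}

\begin{remark}
The case $k=1$ of \eqref{eq:sandwich} shows that $sg_\beta(s)\to|\beta|/q$ as $s\to\infty$.
In the representation \eqref{eq:stieltjes} of $g_\beta$, the drift $a$ therefore vanishes and the Thorin measure $\sigma$ has total mass $|\beta|/q$.
This agrees with the mass of the measure constructed in \cite{WangYin}.
\end{remark}

\end{document}
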